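\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\Av}{\operatorname{Av}}
\title{\sc Almost All Principal Permutation Classes Are Deflatable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation class is deflatable if some member lies in none of its simple members. We give a necessary condition on $\pi$ for $\Av(\pi)$ to be deflatable, and prove it sufficient for all but $o((n-2)!)$ permutations of length $n$. In particular, the proportion of non-deflatable principal classes is $(4+o(1))/n$. We also prove a conjecture of Albert, Atkinson, Homberger and Pantone on parallel alternations, and answer their question on decomposable permutations of length six.
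\end{abstract}

\section{Introduction}

A standard way to analyse a permutation class is to describe its simple permutations and then inflate them. This works especially well when the simple permutations lie in a smaller class. Albert, Atkinson, Homberger and Pantone~\cite{AAHP} called such classes \emph{deflatable} and asked which principal classes have this property (see also~\cite{V}). This paper answers their question asymptotically.

After fixing terminology we state the results. Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:non} proves the necessary condition, and Section~\ref{sec:def} constructs the permutations that prove deflatability. Section~\ref{sec:open} describes what remains open.

We identify a permutation with its diagram, regard any finite plane set with distinct coordinates as a permutation, and name entries by their values. An \emph{occurrence} of $\pi$ in $\omega$ is a map $\pi\to\omega$ preserving both the horizontal and the vertical order. The \emph{principal class} $\Av(\pi)$ consists of the permutations with no occurrence of $\pi$. The eight symmetries of the square act on all of these objects.

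A point outside a set $X$ \emph{cuts} $X$ if it lies between two points of $X$ in position or in value. An \emph{interval} is a non-empty proper subset that no point cuts. A two-point interval is a \emph{bond}, which is either increasing or decreasing. A permutation is \emph{simple} if all its intervals are single points. An \emph{inflation} replaces points by intervals, and the inflations of $12$ and $21$ are the sums $\lambda\oplus\rho$ and the skew sums. A permutation is \emph{decomposable} if it is a sum or a skew sum, and \emph{sum-indecomposable} if it is not a sum.

\begin{proposition}[Albert and Atkinson~\cite{AA}]\label{prop:AA}
Every permutation of length at least two is an inflation of a simple permutation of length at least two.
\end{proposition}

Thus a class is deflatable exactly when it has a member, called a \emph{witness}, that is contained in none of its simple members.

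The following is known from~\cite{AAHP}, whose results we number as in the arXiv version. For $|\pi|\ge4$, the class $\Av(\pi)$ is not deflatable if $\pi$ is a sum of three permutations, or of two permutations of length at least two (Theorems 3.1 and 3.2). The same holds for $\pi=1\oplus\rho$ if $\rho$ lacks one of the two kinds of bond, or if $\pi=1z\cdots2$ with $z\ne3,|\pi|$. In the other direction there are finitely many sporadic deflatable examples, together with the family obtained by inflating the $5$ of $251364$. These results leave undecided a positive proportion of the decomposable permutations and almost all of the others. We know of no later progress on this classification.

Call $\pi$ \emph{special} if it has bonds of both kinds and some symmetry of $\pi$ equals $1\oplus\rho$, where $\rho$ is sum-indecomposable and $\rho(1)=2$.

\begin{theorem}\label{thm:main}
Consider permutations $\pi$ of length $n\ge4$.
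\begin{enumerate}
\item[(a)] If $\Av(\pi)$ is deflatable, then $\pi$ is indecomposable or special.
\item[(b)] The converse fails for only $O((n-3)!)$ indecomposable permutations and $O(n^{-1/5}(n-2)!)$ special permutations. Among simple permutations it fails for a proportion at most $\exp(-\Omega(n^{1/5}))$.
\item[(c)] The number of $\pi$ for which $\Av(\pi)$ is not deflatable is
\[
4(n-1)!-\bigl(8(1-e^{-1})^2-2+o(1)\bigr)(n-2)!.
\]
\end{enumerate}
\end{theorem}

Part (a) shows that $\Av(146523)$, $\Av(154623)$ and $\Av(164532)$ are not deflatable, which answers Question 5.3 of~\cite{AAHP}. Our second result is Conjecture 4.2 of that paper. A \emph{parallel alternation} is a symmetry of $2\,4\cdots(2k)\,1\,3\cdots(2k-1)$.

\begin{theorem}\label{thm:alt}
If $\pi$ is a parallel alternation of length at least $6$, then $\Av(\pi)$ is deflatable.
\end{theorem}

Our witnesses are assembled from incomplete copies of $\pi$. This idea comes from the saturation problem for $0$--$1$ matrices. There Geneson~\cite{G} treated almost all permutation matrices using four copies, each missing an extreme entry, and Berendsohn~\cite{B} completed the classification. The copies $T_j$ in Theorem~\ref{thm:indec} play the part of Geneson's. A witness of deflatability must in addition contain a bond at the crossing of the forbidden row and column, and most of our construction deals with insertions close to that bond.

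\section{Preliminary Lemmas}\label{sec:prelim}

We begin with one test for each answer. The \emph{closure} of a set $Y$ of points of a permutation is the smallest set containing $Y$ that no point cuts. Adding points to the permutation can only enlarge the closure.

\begin{lemma}\label{lem:closure}
Suppose that for every $\sigma\in\Av(\pi)$ and every pair $Y$ of its points, $\sigma$ extends to a member of $\Av(\pi)$ that is equal to the closure of $Y$. Then $\Av(\pi)$ is not deflatable.
\end{lemma}

\begin{proof}
Let $\omega\in\Av(\pi)$ have length at least two. Applying the hypothesis to each pair of its points in turn gives an extension in $\Av(\pi)$ in which the closure of every such pair contains $\omega$. Let $J$ be the closure of $\omega$ in this extension. No interval of $J$ contains two points of $\omega$. So the simple permutation that Proposition~\ref{prop:AA} provides for $J$ contains $\omega$, and it avoids $\pi$.
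\end{proof}

Now let $\omega$ have an increasing bond $a,b$, with further points on all four sides of it. The \emph{north arm} is the set of locations that lie between $a$ and $b$ in position and are higher than the lowest point above $b$. The south, east and west arms are defined symmetrically.

\begin{lemma}[{\cite[Lemma 4.1]{AAHP}}]\label{lem:arms}
If $\omega$ avoids $\pi$, and inserting a point anywhere on any of the four arms creates an occurrence of $\pi$, then $\omega$ is a witness for $\Av(\pi)$.
\end{lemma}

The hard part of applying this lemma is to show that $\omega$ avoids $\pi$. We do so using two properties of a typical permutation. Let $\pi$ have length $n$, put $t=\lceil n^{4/5}\rceil$, and call a set of $t$ consecutive integers in $\{1,\dots,n\}$ a \emph{range}. We say that $\pi$ is \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] For all ranges $I,J_1,J_2,J_3$ there are three consecutive positions in $I$ whose values lie in $J_1,J_2,J_3$ respectively. The same is true of $\pi^{-1}$.
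\item[(G2)] No two disjoint sets of $t$ entries are order isomorphic.
\end{enumerate}
Genericity is invariant under the symmetries. The estimate for (G2) below is Gawron's first moment argument for twins; see~\cite{DGR}.

\begin{lemma}\label{lem:generic}
A uniformly random permutation of length $n$ is generic with probability $1-\exp(-\Omega(n^{1/5}))$.
\end{lemma}

\begin{proof}
Fix four ranges and expose, one entry at a time, $\lfloor t/6\rfloor$ disjoint triples of consecutive positions in $I$. Fewer than $t/2$ values are already used at each step, so each triple succeeds with conditional probability at least $(t/2n)^3$. Hence all of them fail with probability $\exp(-\Omega(t^4/n^3))=\exp(-\Omega(n^{1/5}))$. There are at most $n^4$ choices of ranges, and $\pi^{-1}$ is also uniform. Finally, (G2) fails with probability at most $\binom nt^2/t!\le(e^3n^2/t^3)^t\le(e^3n^{-2/5})^t$.
\end{proof}

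A \emph{partial copy} of $\pi$ in $\omega$ is an occurrence $G$ of $\pi$ with at most two entries omitted. We also write $G$ for its image. A \emph{horizontal band} of $G$ is a set of non-omitted entries, consecutive in value in $\pi$, whose images are consecutive in value in $\omega$. \emph{Vertical bands} are defined in the same way using positions. A band is \emph{long} if it has at least $t$ entries. An entry is \emph{deep} in a band if the band has at least $t$ entries on each side of it.

We say that an occurrence $\varphi\colon\pi\to\omega$ \emph{follows} $G$ if it has these two properties.
\begin{enumerate}
\item[(F1)] $\varphi(z)=G(z)$ whenever $z$ is deep in a band of $G$.
\item[(F2)] An entry of $\pi$ above (below) a long horizontal band is sent by $\varphi$ above (below) the image of that band under $G$. The same holds for entries left or right of a long vertical band.
\end{enumerate}

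\begin{lemma}\label{lem:follow}
Let $\pi$ be generic, with $n$ sufficiently large. Let $\omega$ be the union of at most eight partial copies of $\pi$ and at most three further points. Suppose that each copy can be partitioned into at most five horizontal bands, and also into at most five vertical bands. Then every occurrence of $\pi$ in $\omega$ follows one of the copies.
\end{lemma}

\begin{proof}
Given an occurrence $\varphi$, choose a copy $G$ that contains $\varphi(z)$ for at least $(n-3)/8$ entries $z$. On these entries $\psi=G^{-1}\varphi$ is an order isomorphism into $\pi$. Call $z$ \emph{fixed} if $\varphi(z)=G(z)$. Since $\psi$ is injective and preserves order, the arrows $z\to\psi(z)$ with $\psi(z)\neq z$ form disjoint paths. Taking alternate arrows on each path, we obtain at least half of them with all their ends distinct. Their tails and their heads are disjoint order isomorphic sets. By (G2) there are therefore fewer than $2t$ arrows, and so at least $n/9$ entries are fixed.

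Suppose that $z$ is fixed and that $z+j$, with $j>0$, lies in the same horizontal band. The point $\varphi(z+j)$ is at least $j$ places above $G(z)$ in $\omega$, so it is not below $G(z+j)$. Likewise $\varphi(z-j)$ is not above $G(z-j)$ if $z-j$ is in the band. It follows that all entries between two fixed entries of a band are fixed, and that a band containing a fixed entry behaves as in (F2). The same applies to vertical bands.

Some horizontal band contains at least $n/45\geq t$ fixed entries, so a whole range of values is fixed. By (G1), every range of positions contains a fixed entry. Hence the deep entries of vertical bands are fixed. One vertical band has at least $(n-2)/5\geq 3t$ entries, so a whole range of positions is fixed. By (G1) again, every range of values contains a fixed entry. Now every long band contains a fixed entry, and every deep entry lies between two fixed entries of its band. This gives (F1) and (F2).
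\end{proof}

\section{Non-Deflatable Permutation Classes}\label{sec:non}

The decomposable permutations not settled in~\cite{AAHP} have the form $1\oplus\rho$, up to symmetry. The next theorem restricts the first two entries of $\rho$. It also recovers the bond condition of~\cite{AAHP}. The argument for that condition, and Case~1 below, are adapted from there. The new step is to cut an interval with two points instead of one.

\begin{theorem}\label{thm:nec}
Let $\pi=1\oplus\rho$, where $\rho$ is sum-indecomposable and $|\rho|\ge3$. If $\Av(\pi)$ is deflatable, then $\rho$ has bonds of both kinds, and either $\rho(1)=2$ or $\rho(2)=1$.
\end{theorem}

\begin{proof}
The permutation $\rho$ begins with neither $1$ nor $21$. Replacing $\pi$ by its inverse if necessary, we may therefore assume that $\rho(2)\ne1$. Suppose that $\rho(1)\ne2$ or that $\rho$ lacks one kind of bond. We show that $\Av(\pi)$ is not deflatable.

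Let $\sigma\in\Av(\pi)$ have an interval $\alpha$ with at least two points, and let $a$ be the highest point of $\alpha$. Write $\beta$, $\gamma$ and $\delta$ for the sets of points to the lower left, upper left and upper right of $\alpha$.

\medskip\noindent\emph{Claim.} If $\beta\cup\delta\ne\emptyset$, then one or two points can be added to $\sigma$, without creating $\pi$, so that the closure of $\alpha$ contains the new points and at least one point of $\sigma\setminus\alpha$.

\medskip\noindent\emph{Case 1: $\beta$ is non-empty.}
Let $b$ be the leftmost point of $\beta$. Insert $x$ just left of $b$ and just below $a$. Nothing lies to the lower left of $x$, so $x$ could only play the $1$ of $\pi$, and then $b$ could replace it. Thus $\pi$ is not created. The closure of $\alpha$ contains $x$, and hence $b$.

\medskip\noindent\emph{Case 2: $\beta$ is empty.}
Then $\delta$ is non-empty, and it avoids $\rho$. Let $u$ be the lowest point of $\gamma\cup\delta$. We first reduce to the case $u\in\delta$.

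If $\gamma$ is non-empty, let $\ell$ be its rightmost point, and try inserting a point just left of $\ell$ and just below $a$. If this does not create $\pi$, the claim holds. Otherwise the new point plays the $1$, so $\{\ell,a\}\cup\delta$ contains a copy of $\rho$. This copy does not use $a$, which would be its least entry and its first or second. It therefore begins with $\ell$, and its least entry $w$ is in $\delta$. Any other point of $\gamma$ lower than $w$ would complete $\pi$ in $\sigma$, and $\ell$ is higher than $w$. So $u\in\delta$.

Now add to $\sigma$ a point $y$ just left of $\alpha$ and just below $a$. It could only play the $1$, with $\rho$ inside $\{a\}\cup\delta$. This is impossible, because $\delta$ avoids $\rho$ and $\rho(1)\ne1$.

Next add a point $x$ between $y$ and $\alpha$ in position, at a height above $u$ to be chosen below. The closure of $\alpha$ then contains $y$, hence $x$, hence $u$. Suppose that $x$ creates an occurrence of $\pi$. It is not the $1$, as $\delta$ avoids $\rho$. So the $1$ is $y$ or lies in $\gamma$. If the $1$ is $y$, then the copy of $\rho$ lies in $\{x,a\}\cup\delta$ and begins with $x$; it omits $a$ because $\rho(2)\neq1$. In either case the copy of $\rho$ lies in $\{x\}\cup\gamma\cup\delta$. Let $c$ be the leftmost point of $\delta$.

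If $\rho(1)\ne2$ or $c=u$, put $x$ just above $u$. All of $\gamma$ is then above $x$, so the $1$ is $y$ and the copy of $\rho$ begins with $x$. Only $u$ can be lower than $x$ in this copy. This forces $\rho(1)=2$ with $u$ in use. But then $c=u$, so $\rho$ begins with $21$, a contradiction.

Otherwise $c\ne u$ and $\rho$ lacks one kind of bond. Put $x$ just above $c$ if $\rho$ has no decreasing bond, and just below $c$ if it has one. No point of the occurrence lies between $x$ and $c$ in position or in value. If $c$ is used, then $x$ and $c$ form a bond of the missing kind. If $c$ is not used, it can replace $x$, giving an occurrence present before $x$ was added. Both are impossible, and the claim is proved.

\medskip
To apply Lemma~\ref{lem:closure}, let $Y$ be a pair of points in some $\sigma\in\Av(\pi)$. Since $\pi$ does not end with its maximum, we may first add a point $k$ to the upper right of $\sigma$. Apply the claim repeatedly, with $\alpha$ the closure of $Y$, as long as $\alpha$ is not the whole permutation. Its hypothesis holds each time. Indeed, if $k\notin\alpha$ then $k\in\delta$. If $k\in\alpha$, then the points outside $\alpha$ are points of the original $\sigma$, so they lie in $\beta$. Each step reduces the number of points outside the closure of $Y$, so the process ends with no such points.
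\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\pi$ be decomposable and $\Av(\pi)$ deflatable. By Theorems 3.1 and 3.2 of~\cite{AAHP}, quoted in the introduction, some symmetry of $\pi$ is $1\oplus\rho$ with $\rho$ sum-indecomposable. Theorem~\ref{thm:nec} applies. If $\rho(2)=1$, then $\rho^{-1}(1)=2$. So $\pi$ is special.
\end{proof}

\section{Deflatable Permutation Classes}\label{sec:def}

We give three constructions, each of which satisfies Lemma~\ref{lem:arms}. The first covers almost all permutations.

\begin{theorem}\label{thm:indec}
Let $\pi$ be generic, of sufficiently large length $n$, with no interval of more than $2n/3$ entries. Then $\Av(\pi)$ is deflatable, with a witness of length $8n-6$.
\end{theorem}

\begin{proof}
Say that a coordinate has \emph{level} $k$ if its absolute value lies in $(k,k+1)$. We write $+k$ or $-k$ to record its sign as well. The bond will be $a=(-\frac12,-\frac12)$, $b=(\frac12,\frac12)$.

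\medskip\noindent\emph{Construction.}
Let $\tau$ be a rotation of $\pi$. By (G1), it has entries $z,r,q$ in consecutive positions, in this order, with positions in $[0.4n,0.6n]$ and with
\[
0.1n\le z\le0.2n,\qquad 0.4n\le q\le0.5n,\qquad 0.7n\le r\le0.8n.
\]
Draw a copy $G$ of $\tau$ without $q$, using the following levels and keeping the order of $\tau$ within each group.
\[
\begin{array}{l|cccc}
\text{position}&\text{left of }z&z&r&\text{right of }q\\\hline
\text{horizontal level}&-8&-2&+1&+7
\end{array}
\]
\[
\begin{array}{l|ccccc}
\text{value}&[1,0.3n]&(0.3n,q)&(q,r)&r&(r,n]\\\hline
\text{vertical level}&-9&-4&+3&+10&+13
\end{array}
\]
Given $h\in\{5,6\}$, draw also a copy $T$ of $\tau$ without its maximum $n$. The entries left of $n$ receive horizontal level $-h$, and those right of $n$ receive $+h$. By (G1) for $\tau^{-1}$, there are consecutive values $v,v+1$ that are both deep in the larger of these two groups. The values at most $v$ receive vertical level $-(h+6)$, and the others receive $+(h+6)$.

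For $j=0,1,2,3$, do this with $\tau$ equal to $\pi$ turned clockwise through $j$ right angles. Use $h=5$ for $j=0,1$ and $h=6$ for $j=2,3$. Then turn the two copies anticlockwise about the origin through $j$ right angles. This gives partial copies $G_j,T_j$ of $\pi$. Let $\omega$ consist of these eight copies together with $a$ and $b$. By \emph{frame $j$} we mean $\omega$ turned so that $G_j$ and $T_j$ appear as first drawn.

On each axis, each signed non-zero level is used by at most one group. So $\omega$ is a permutation, the groups are bands, and $a,b$ is a bond. Apart from $a$ and $b$, the two levels of a point are, in some order,
\[
(1,10),\quad(2,9),\quad(5,11),\quad(6,12),\quad\text{or an element of }\{7,8\}\times\{3,4,9,13\}.
\]
Two facts follow, in every frame.
\begin{enumerate}
\item[(L1)] Every point other than $a$ and $b$ has a coordinate of level at least $7$.
\item[(L2)] For $h\in\{5,6\}$, if one level of a point is less than $h$, then the other is less than $h+6$.
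\end{enumerate}

\noindent\emph{The arms.}
Let $x$ lie on an arm, at distance $d$ from the origin along the axis of that arm. If $d\le7$, use the frame in which the arm points east. There $x$ is right of $G(r)$, and it completes $G$ by playing $q$.

If $d>7$, use the frame in which the arm points north. For $d\le13$, delete $G(r)$ from $G$, let $x$ play $r$, and let the right-hand point of the bond play $q$. For $d>13$, the point $x$ completes $T$ by playing $n$. In each case $\pi$ is created.

\medskip\noindent\emph{Avoidance.}
Suppose that $\varphi$ is an occurrence of $\pi$ in $\omega$. By Lemma~\ref{lem:follow} it follows some $G_j$ or $T_j$. Work in frame $j$.

Suppose that $\varphi$ follows $G$. The entry $z$ is deep in the band at vertical level $-9$, so $\varphi(z)=G(z)$, and $\varphi(q)$ is to the right of this point. By (F2), $\varphi(q)$ is left of the band at horizontal level $+7$, and lies between the bands at vertical levels $-4$ and $+3$. Both its levels are thus less than $7$, so $\varphi(q)\in\{a,b\}$ by (L1). Now $\varphi(r)$ lies between $G(z)$ and $\varphi(q)$ in position. So it is a point of the bond, or the single point at horizontal level $-1$, whose vertical level is $-10$. But (F2) puts $\varphi(r)$ above the band at vertical level $+3$, a contradiction.

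Suppose that $\varphi$ follows $T$. By (F1) it agrees with $T$ at $v$ and $v+1$, so it sends no entry to a height between the two horizontal bands of $T$. Hence every point of the occurrence outside $T$ has vertical level greater than $h+6$. By (L2) its horizontal level is at least $h$, and in fact greater, since that level belongs to $T$. Such points do not cut $T$, so no entry cuts $X=\varphi^{-1}(T)$. The set $X$ is proper, because $T$ has only $n-1$ points. By (F1) it has at least $n-1-4t>2n/3$ entries. This contradicts the hypothesis on intervals.
\end{proof}

The second construction shows that Theorem~\ref{thm:nec} is sharp for almost all $\rho$. Call a number \emph{central} if it lies in $[2t,n-2t]$.

\begin{theorem}\label{thm:special}
Let $\pi$ be generic, of sufficiently large length $n$, with $\pi(1)=1$ and $\pi(2)=3$. Suppose that
\begin{enumerate}
\item[(C1)] the positions of $2$, $4$, $n-1$ and $n$ are central and differ pairwise by at least $2t$;
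\item[(C2)] $\pi(3)$, $\pi(n)$ and the values on either side of the entry $n$ are central;
\item[(C3)] $\pi$ has a bond of each kind whose positions and values are central.
\end{enumerate}
Then $\Av(\pi)$ is deflatable.
\end{theorem}

\begin{proof}
We use three points $a,b,c$ and six disjoint partial copies of $\pi$, divided into bands as follows.
\[
\begin{array}{c|l|l|l}
\text{copy}&\text{omits}&\text{left to right}&\text{bottom to top}\\\hline
A&1\text{ and }3&g,\ A_L,\ u,\ A_R&u,\ v,\ A_+\\
S&3&r,\ S_R&r,\ d,\ S_+\\
E&\pi(n)&E&E_-,\ E_+\\
N&n&N_L,\ \ell,\ \ell',\ N_R&N_-,\ s\\
I&\text{the increasing bond of (C3)}&I_L,\ I_R&I_-,\ I_+\\
D&\text{the decreasing bond of (C3)}&D_L,\ D_R&D_-,\ D_+
\end{array}
\]
Here $g=A(\pi(3))$, $u=A(2)$, $v=A(4)$, $r=S(1)$, $d=S(2)$ and $s=N(n-1)$. The points $\ell$ and $\ell'$ represent the left and right neighbours of $n$. The copies $E$, $I$ and $D$ are divided at the positions and values of the omitted entries. Define $\omega$ by the left-to-right order
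\[
N_L,\ I_L,\ D_L,\ \ell,\ a,\ b,\ r,\ c,\ g,\ \ell',\ D_R,\ I_R,\ N_R,\ A_L,\ S_R,\ u,\ E,\ A_R
\]
and the bottom-to-top order
\[
E_-,\ r,\ d,\ a,\ b,\ u,\ S_+,\ E_+,\ N_-,\ D_-,\ I_-,\ v,\ c,\ I_+,\ A_+,\ s,\ D_+.
\]
By (C1)--(C3), every band named with a capital letter is long. Moreover $g$ is deep in $A_+$, $v$ is deep in $A_L$ or $A_R$, and $d$ is deep in $S_R$. Also $\ell$ and $\ell'$ are deep in $N_-$, and $s$ is deep in $N_L$ or $N_R$.

\medskip\noindent\emph{The arms.}
The following table gives an occurrence of $\pi$ for each location of a new point $x$. The two orders above show that the listed locations cover all four arms.
\[
\begin{array}{l|l|l}
\text{arm}&\text{location of }x&\text{occurrence}\\\hline
\text{west}&\text{left of }\ell&A,\text{ with }x,\ell\text{ as }1,3\\
\text{south}&\text{below }d&S\setminus\{r\},\text{ with }x,b\text{ as }1,3\\
\text{north}&\text{between }u\text{ and }v&A,\text{ with }a,x\text{ as }1,3\\
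&\text{between }I_-\text{ and }c&I,\text{ with }x,c\text{ as the bond}\\
&\text{between }c\text{ and }D_+&D,\text{ with }x,c\text{ as the bond}\\
&\text{above }s&N,\text{ with }x\text{ as }n\\
\text{east}&\text{between }r\text{ and }S_R&S,\text{ with }x\text{ as }3\\
&\text{between }A_L\text{ and }A_R&A\setminus\{u\},\text{ with }a,b,x\text{ as }1,3,2\\
&\text{right of }E&E,\text{ with }x\text{ as }\pi(n)
\end{array}
\]

\noindent\emph{Avoidance.}
By Lemma~\ref{lem:follow}, an occurrence $\varphi$ of $\pi$ in $\omega$ follows one of the six copies. We use (F1) and (F2) to exclude each in turn.

\emph{Copy $I$.} Both entries of the bond are sent between $I_L$ and $I_R$, and between $I_-$ and $I_+$. The only point there is $c$.

\emph{Copy $D$.} The corresponding region contains only $c$ and $g$, which form an increasing pair and so cannot represent a decreasing bond.

\emph{Copy $N$.} The point $\varphi(n)$ lies between $\ell$ and $\ell'$ in position, and above $s$. But $a,b,r,c,g$ are all below $s$.

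\emph{Copy $E$.} The last entry is sent to the right of $E$, hence into $A_R$, and also below $E_+$. But all of $A_R$ is above $E_+$.

\emph{Copy $S$.} We have $\varphi(2)=d$. The point $\varphi(3)$ is above $d$, below $S_+$ and left of $S_R$, so it is $a$ or $b$. Then $\varphi(1)$ is left of $b$ and below $d$, and there is no such point.

\emph{Copy $A$.} The point $\varphi(2)$ lies between $A_L$ and $A_R$, so it belongs to $S_R\cup\{u\}\cup E$. It is therefore lower than every point left of $a$, and so is $\varphi(1)$. The point $\varphi(3)$ is left of $g$ and below $v$. Hence $\varphi(1),\varphi(3)$ is an increasing pair among $a,b,r$, and must be $a,b$. No point lies between these two in value, so there is no place for $\varphi(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Let $\pi$ be indecomposable, with an interval of $n-j$ entries. Contracting the interval gives an indecomposable permutation of length $j+1\ge2$, so $j\ge3$. The number of indecomposable $\pi$ with an interval of more than $2n/3$ entries is thus at most
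\[
\sum_{3\le j<n/3}(j+1)\,(j+1)!\,(n-j)!=O((n-3)!),
\]
since for large $n$ the ratio of successive terms is at most $2/3$. With Lemma~\ref{lem:generic} and Theorem~\ref{thm:indec}, this proves (b) for indecomposable permutations. Simple permutations have no large interval and have limiting density $e^{-2}$~\cite{AAK}, which gives the statement about them.

Choose $\pi$ uniformly among the $(n-2)!$ permutations beginning $1\,3$. Conditions (C1) and (C2) fail with probability $O(t/n)$. The expected number of bonds with a non-central position or value is also $O(t/n)$. By Lemma~\ref{lem:generic}, $\pi$ is non-generic with probability at most $n^2\exp(-\Omega(n^{1/5}))$. So Theorem~\ref{thm:special} applies to all but $O(n^{-1/5}(n-2)!)$ of those $\pi$ that have both kinds of bond. Taking symmetries completes (b).

For (c), we use two classical estimates. The number of sums of length $n$ is $2(n-1)!+(n-2)!+O((n-3)!)$~\cite{C}. No permutation is both a sum and a skew sum, so the number of decomposable permutations is
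\[
4(n-1)!+2(n-2)!+O((n-3)!).
\]
Next, a random permutation has no increasing bond with limiting probability $e^{-1}$, and no bond at all with limiting probability $e^{-2}$ (see~\cite{K}). It therefore has both kinds with limiting probability $(1-e^{-1})^2$. The same limit holds for permutations beginning $1\,3$, since deleting these two entries affects the bonds with probability $O(1/n)$. Among such permutations $1\oplus\rho$, at most $\sum_{k=2}^{n-2}(k-1)!(n-1-k)!=O((n-3)!)$ have $\rho$ a sum. Any two of the eight symmetric forms of the condition ``begins $1\,3$'' together prescribe at least three entries, so they overlap in $O((n-3)!)$ permutations. Hence there are $(8(1-e^{-1})^2+o(1))(n-2)!$ special permutations. Subtracting this from the number of decomposable permutations, and using (a) and (b), gives (c).
\end{proof}

Parallel alternations are far from generic, so our last construction is checked directly.

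\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Write $\pi=L_1\cdots L_kR_1\cdots R_k$, where $R_1<L_1<\dots<R_k<L_k$. The case $k=3$ is in~\cite[Section 4]{AAHP}, so let $k\ge4$. Let $\omega$ have $6k-4$ points, with left-to-right order
\begin{gather*}
P_1\cdots P_k\quad Q_1\cdots Q_{k-3}\quad C_1\cdots C_{k-2}\quad A_2\cdots A_k\quad a\ b\\
Q_{k-2}\quad E_1\quad B_3\cdots B_k\quad E_2\cdots E_{k-1}\quad Q_k\quad E_k
\end{gather*}
and bottom-to-top order
\begin{gather*}
E_1C_1\cdots E_{k-2}C_{k-2}\ E_{k-1}\quad Q_1P_1\cdots Q_{k-2}P_{k-2}\quad a\ b\\
E_k\quad P_{k-1}\ Q_k\ P_k\quad A_2\ B_3A_3\cdots B_kA_k.
\end{gather*}
There is no point $Q_{k-1}$. For $k=4$ this is
\[
7\ 9\ 13\ 15\ 6\ 2\ 4\ 16\ 18\ 20\ 10\ 11\ 8\ 1\ 17\ 19\ 3\ 5\ 14\ 12.
\]
The following occurrences cover the four arms.
\[
\begin{array}{l|l|l}
\text{arm}&\text{location of }x&\text{occurrence}\\\hline
\text{north}&\text{above }E_k&C_1\cdots C_{k-2}\,a\,x\,E_1\cdots E_k\\
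\text{south}&\text{below }P_{k-2}&P_{k-2}\,A_2\cdots A_k\,x\,b\,B_3\cdots B_k\\
\text{west}&\text{left of }A_2&x\,A_2\cdots A_k\,a\,b\,B_3\cdots B_k\\
&\text{between }C_{k-2}\text{ and }A_k&C_1\cdots C_{k-2}\,x\,A_k\,E_1\cdots E_k\\
\text{east}&\text{between }Q_{k-2}\text{ and }Q_k&P_1\cdots P_k\,Q_1\cdots Q_{k-2}\,x\,Q_k\\
&\text{right of }E_{k-1}&C_1\cdots C_{k-2}\,a\,b\,E_1\cdots E_{k-1}\,x
\end{array}
\]

Suppose that $\omega$ contains $\pi$. As $\pi$ has no bond, the occurrence does not use both $a$ and $b$. The $L_i$ lie to the upper left of $R_1$, and $R_2,\dots,R_k$ form an increasing sequence to its upper right. No $P_i$ or $A_i$ has a point to its upper left, so four cases remain.

\emph{Case 1: $R_1=Q_i$ with $i\le k-3$.} Only $P_i,\dots,P_k$ lie to its upper left, so $L_j=P_j$ for all $j$. This forces $R_{k-2}=Q_{k-2}$, $R_k=Q_k$ and $R_{k-1}\in\{a,b,E_k\}$. None of these three points lies between $Q_{k-2}$ and $Q_k$ in position.

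\emph{Case 2: $R_1=C_i$.} The $L_j$ are among $P_1,\dots,P_k,Q_1,\dots,Q_{k-3}$. So $R_2,\dots,R_k$ lie between $Q_1$ and $P_k$ in value, and are among $a,b,Q_{k-2},Q_k,E_k$. An increasing sequence of these points that does not use both $a$ and $b$ has length at most $2<k-1$.

\emph{Case 3: $R_1$ is $a$, $b$, $Q_{k-2}$ or some $B_i$.} Then $R_2,\dots,R_k$ are among $B_3,\dots,B_k,Q_k,E_k$, where the longest increasing sequence has length $k-2$.

\emph{Case 4: $R_1$ is $Q_k$ or some $E_i$.} The points right of $E_1$ consist of $B_3,\dots,B_k$, followed by the lower points $E_2,\dots,E_{k-1},Q_k,E_k$, of which the last two are decreasing. So $R_j=E_j$ for $j<k$, and $R_k\in\{Q_k,E_k\}$. Then $L_{k-2}=C_{k-2}$, and hence $L_{k-1}\in\{a,b,Q_{k-2}\}$. No point between $L_{k-1}$ and $E_1$ in position is higher than $R_k$, so there is no place for $L_k$.

Thus $\omega$ avoids $\pi$, and Lemma~\ref{lem:arms} applies.
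\end{proof}

\section{Open Questions}\label{sec:open}

Theorem~\ref{thm:main} falls short of a complete classification, because its converse direction has an exceptional set. We have not been able to decide whether that set is eventually empty.

\begin{question}
Is $\Av(\pi)$ deflatable for every sufficiently long $\pi$ that is indecomposable or special?
\end{question}

Some bound on the length is needed, since $\Av(2413)$ is not deflatable~\cite[Proposition 5.1]{AAHP}. The four indecomposable cases of length five in Question 5.2 of~\cite{AAHP} also remain open.

Our proofs leave three kinds of long permutation untreated. The first is the non-generic permutations, where an occurrence need not follow any single copy. Theorem~\ref{thm:alt} shows that these can still give deflatable classes. The second is the indecomposable permutations with a very large interval, which may survive intact in one of the copies $T_j$. The third is the special permutations that violate (C1)--(C3). For simple permutations only the first difficulty arises, which makes them the natural next case.

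\begin{question}
Are there only finitely many simple $\pi$ for which $\Av(\pi)$ is not deflatable?
\end{question}

\end{document}
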